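\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Or}{\mathcal O}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Legendrian cores and skew Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Legendrian curves in annular covers, we prove that a contact structure which admits an Anosov Reeb flow supports no Anosov flow other than that one, up to isotopic equivalence. This answers a question of Barthelm\'e. We also show that two skew Anosov flows sharing the contact structure of the opposite sign differ by a class in $H^1(M,\Z)$.
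\end{abstract}

\section{Introduction}

Contact structures have become one of the main tools in the study of Anosov flows on $3$-manifolds. By Mitsumatsu \cite{Mi} and Eliashberg and Thurston \cite{ET}, such a flow is directed by the intersection of a positive and a negative contact structure, which are said to support it. It is natural to ask how much of the dynamics these structures remember.

Much has been learnt about this in the last few years. Anosov Reeb flows are skew by Barbot \cite{Ba2}, and Marty \cite{Ma} proved the converse up to orbit equivalence. Barthelm\'e, Mann and Bowden \cite{BaM} showed that a contact structure has at most one Anosov Reeb flow up to isotopic equivalence. Bowden and Massoni \cite{BoM} proved that the positive structure supporting a positively skew flow has an Anosov Reeb flow. Bowden and Colin \cite{BC} recovered the free homotopy classes of the periodic orbits from the isotopy classes of \emph{both} supporting structures, and deduced that a closed hyperbolic manifold carries finitely many Anosov flows. See also Gabai and Li \cite{GL}.

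In this article we look at \emph{one} of the two structures. Barthelm\'e \cite{B} asked whether an Anosov flow must be $\R$-covered if one of its supporting structures has an Anosov Reeb flow. This is the converse of the theorem of Bowden and Massoni, who record it as an open problem \cite[Section 1.4, Question 5]{BoM}. We prove that the answer is yes, on every closed oriented $3$-manifold and without assuming transitivity.

The answer comes from a dichotomy for Legendrian cores of the cyclic covers $\widetilde M/\langle g\rangle$. For a positively skew flow, the classical invariants of the cores lie under a single peak, which sits at rotation number zero. For every other flow, suspensions aside, there are many classes $g$ for which the peak is displaced, and no change of trivialisation moves all the peaks back at once. For a negatively skew flow the displacement can be computed: asymptotically it is the translation number of $g$ on the leaf space.

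The method is taken from Ghiggini's work on linear Legendrian curves in $T^3$ \cite{Gh}, which builds on Kanda \cite{Ka}. To show that all curves of maximal twisting have the same rotation number, Ghiggini passes to a cover in which there is room for a reference curve, joined by an annulus to each of the given curves \cite[Lemma 3.7]{Gh}. We produce such reference curves from the orbit space of the flow. The use of annular covers for Anosov flows, and their description by contact elements of the orbit space, appear in \cite{BC}. There the twisting of one structure is measured against that of the other. Here the second structure is not available, and the rotation number takes its place.

We first define the invariants and prove an inequality for cores which cobound an annulus. Then we apply it to positively skew flows, and next to closed curves transverse to both weak foliations of an arbitrary flow. Finally we treat negatively skew flows. We do not decide whether the positive structure supporting a negatively skew flow can also support a flow which is not $\R$-covered.

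\section{Statement of results}

Throughout, $M$ is a closed, connected, oriented $3$-manifold and $\Gamma=\pi_1(M)$. Flows are smooth and contact structures are positive. The statements for negative structures follow by reversing the orientation of $M$.

\begin{dfn}
A contact structure $\xi$ \emph{supports} the Anosov flow $\Phi$ if it contains the generator $X$ of $\Phi$ and is transverse to both weak foliations.
\end{dfn}

The positive member of a bicontact structure supporting $\Phi$ has this property \cite{Mi,ET}. The plane field $\xi$ is orientable if and only if the weak foliations are. We assume that they are, unless we say otherwise.

Let $\pi\colon\widetilde M\to\Or$ be the projection to the orbit space of the lifted flow. By \cite{Ba1,Fe1}, $\Or$ is a plane with two transverse foliations by properly embedded lines. We orient it so that the flow crosses it positively, and we call the stable leaves \emph{horizontal} and the unstable ones \emph{vertical}. A choice of \emph{east} along the horizontal leaves then determines north, west and south. These directions are preserved by $\Gamma$.

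The flow is \emph{$\R$-covered} if the two leaf spaces are lines. In that case, again by \cite{Ba1,Fe1}, it is either orbit equivalent to a suspension or \emph{skew}. For a skew flow there are coordinates
$$\Or=\{(u,v)\in\R^2 : u<v<u+1\},\qquad g\cdot(u,v)=(\rho(g)u,\rho(g)v),$$
where each $\rho(g)$ is an increasing homeomorphism of $\R$ commuting with the unit translation. The vertical leaves are the level sets of $u$, the horizontal leaves are those of $v$, and $v$ increases northwards.

\begin{dfn}
A skew flow is \emph{positively skew} if $u$ increases eastwards, and \emph{negatively skew} if $u$ increases westwards. Its \emph{translation number} is $\tau_\Phi(g)=\lim_n\rho(g)^n(0)/n$.
\end{dfn}

This is the sign convention of \cite{Ma,BoM}. If the weak foliations are not orientable, the type of the flow is that of its lift to the orienting double cover. Two flows are \emph{isotopically equivalent} if a homeomorphism isotopic to the identity maps the unoriented orbits of one onto those of the other.

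\begin{dfn}
For $g\neq1$ let $M_g=\widetilde M/\langle g\rangle$. A \emph{core} of $M_g$ is an oriented knot $L$ representing $g$ such that $(M_g,L)$ is diffeomorphic to $(S^1\times\R^2,S^1\times\{0\})$.
\end{dfn}

A Legendrian core has a twisting $t(L)$, and a rotation number $\rot_Z(L)$ with respect to any nowhere vanishing section $Z$ of $\xi$. These are defined in Section \ref{classical}. The difference of the twistings of two cores of $M_g$ is an integer.

\begin{dfn}
An oriented contact structure $\xi$ on $M$ is \emph{centred} if it has a nowhere vanishing section $Z$ with the following property. For every $g\neq1$ and every Legendrian core $L$ of $M_g$ there is a Legendrian core $K$ of $M_g$ with
$$t(K)\geq t(L)+|\rot_Z(L)|.$$
\end{dfn}

This definition does not mention any flow. The main results are the following.

\begin{theorem}\label{criterion}
Let $\xi$ support an Anosov flow $\Phi$ which is not orbit equivalent to a suspension. Then $\Phi$ is positively skew if and only if $\xi$ is centred.
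\end{theorem}

\begin{theorem}\label{positive}
Let $\Phi$ and $\Psi$ be Anosov flows supported by the same contact structure, with weak foliations which need not be orientable. If $\Psi$ is positively skew, then so is $\Phi$, and the two flows are isotopically equivalent.
\end{theorem}

\begin{cor}\label{reeb}
Let $\xi$ support the Anosov flow $\Phi$. Then $\xi$ has an Anosov Reeb flow if and only if $\Phi$ is positively skew. In that case $\Phi$ is isotopically equivalent to the Reeb flow.
\end{cor}

If $\xi$ supports both $\Phi$ and $\Psi$, their generators are two sections of $\xi$. They differ by a class $c(\Phi,\Psi)\in H^1(M,\Z)$, which is defined in Section \ref{classical}. There we also explain how an orientation of $\xi$ fixes the choice of east for both flows.

\begin{theorem}\label{negative}
Let $\Phi$ and $\Psi$ be negatively skew Anosov flows supported by the same oriented contact structure. Then
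$$\tau_\Psi=\tau_\Phi+c(\Phi,\Psi).$$
If $c(\Phi,\Psi)=0$, the two flows are isotopically equivalent.
\end{theorem}

The last hypothesis cannot be dropped, because inequivalent negatively skew flows can share their positive structure; see the remark at the end of \cite[Section 1.3.3]{BoM}.

\begin{cor}\label{qhs}
On a rational homology sphere, two $\R$-covered Anosov flows with orientable weak foliations are isotopically equivalent as soon as they share one supporting contact structure, of either sign.
\end{cor}

\section{Classical invariants of cores}\label{classical}

Let $\xi$ support $\Phi$. Denote by $S$ the universal cover of the bundle of oriented lines tangent to $\Or$, with its tautological contact structure. It is contactomorphic to $(\R^3,\ker(\cos\theta\,dy-\sin\theta\,dx))$, so it is tight \cite{Be}.

We speak of the angle $\theta$ of a point of $S$, with $\theta=0,\pi/2,\pi$ for east, north and west. Only the position of $\theta$ relative to the multiples of $\pi/2$ has an intrinsic meaning. The group $\Gamma$ acts on $S$ preserving this position. Let $Q=\{0<\theta<\pi/2\}$.

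\begin{lemma}[compare \cite{BC}]\label{elements}
The map $p\mapsto(\pi(p),d\pi(\xi_p))$ is an equivariant contactomorphism from $\widetilde M$ onto $Q$. It sends the orbits to the fibres, traversed with $\theta$ decreasing.
\end{lemma}

\begin{proof}
In a positively oriented flow box with $X=\partial_t$, write $\xi=\ker(\cos\vartheta\,dy-\sin\vartheta\,dx)$. The contact condition is $\partial_t\vartheta<0$, so the line $d\pi(\xi)$ turns clockwise along every orbit. It is never horizontal or vertical. By hyperbolicity and compactness it tends to the horizontal as $t\to+\infty$ and to the vertical as $t\to-\infty$. Hence it runs exactly once through the lines of positive slope. The map is therefore a diffeomorphism onto $Q$, and it pulls back the tautological structure to $\xi$.
\end{proof}

In particular every $M_g$ is tight. We extend $X$ to $S$ as an equivariant vector field turning the fibres clockwise; only its direction will matter. We orient the contact planes by $(e,X)$, where $e$ projects to the oriented line given by the point of $S$. Exchanging east and west reverses the resulting orientation of $\xi$. When $\xi$ is already oriented, we choose east so that the two orientations agree.

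Let $V$ be an oriented open solid torus with a preferred generator of $\pi_1(V)$. For every core $L$, the group $H_1(V\setminus L)$ is the first homology group of the end of $V$. We call \emph{longitudes} the classes in this group which map to the generator. They form a set on which $\Z$ acts simply transitively by adding meridians, and the push-off identifies the framings of any core with this one set.

\begin{dfn}
The \emph{twisting} $t(L)$ of a Legendrian core is the longitude given by its contact framing. The \emph{rotation number} $\rot_Z(L)$ is the winding number of the tangent vector of $L$ with respect to $Z$ in the oriented contact planes.
\end{dfn}

For two sections $Z$ and $Z'$ of $\xi$, the angle between them is a map $M\to S^1$. It defines a class $c(Z,Z')\in H^1(M,\Z)$ such that
\begin{equation}\label{change}
\rot_{Z'}(L)=\rot_Z(L)+c(Z,Z')(g)
\end{equation}
for every Legendrian core $L$ of $M_g$. We write $\rot_\Phi$ and $c(\Phi,\Psi)$ when the sections are the generators of the flows, and simply $\rot$ when there is only one flow.

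\begin{lemma}\label{annulus}
Let $L$ and $K$ be Legendrian cores of a tight open solid torus which cobound an embedded annulus. Let $\ell$ be the class of $K$ in the complement of $L$. Then
$$(t(L)-\ell)+(t(K)-\ell)+|\rot_Z(L)-\rot_Z(K)|\leq0.$$
\end{lemma}

\begin{proof}
The annulus induces the framing $\ell$ on $L$. Sliding along the annulus shows that it induces the framing $\ell$ on $K$ too. The first two terms therefore add up to the Thurston--Bennequin invariant of the link $L\cup-K$, and $\rot_Z(L)-\rot_Z(K)$ is its rotation number. A Legendrian link bounding a surface $\Sigma$ in a tight manifold satisfies $\tb+|\rot|\leq-\chi(\Sigma)$ by Eliashberg \cite{El}, and here $\chi(\Sigma)=0$.
\end{proof}

\begin{lemma}\label{cylinder}
Let $L$ be a core of $V$, let $C$ be a properly embedded open cylinder disjoint from $L$, and let $K\subset C$ be a simple closed curve representing the generator. Then $K$ is a core, $L$ and $K$ cobound an annulus, and the class of $K$ in $V\setminus L$ is the framing of $K$ induced by $C$.
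\end{lemma}

\begin{proof}
Take a closed tubular neighbourhood $N$ of $L$ which contains $K$ in its interior, has boundary transverse to $C$, and has a collar as its complement. The manifold $V\setminus L$ is irreducible and $\partial N$ is incompressible in it. Hence the circles of $C\cap\partial N$ which bound discs in $C$ can be removed by an isotopy of $\partial N$ away from $L\cup K$.

The component of $C\cap N$ containing $K$ is now an incompressible annulus in $N\setminus L\cong T^2\times(0,1]$, with both boundary circles on $\partial N$. It is therefore parallel to $\partial N$. So $K$, framed by $C$, is isotopic in $V\setminus L$ to a longitude of $\partial N$ framed by $\partial N$. All three claims hold for such a curve.
\end{proof}

Suppose now that $g$ acts freely and properly on $\Or$. Then $A=\Or/\langle g\rangle$ is an annulus and $Y=S/\langle g\rangle\cong A\times\R$ is a tight open solid torus. By Lemma \ref{elements}, $M_g$ is a subbundle of $Y$ with open intervals as fibres, so cores of $M_g$ are cores of $Y$ and the longitudes are the same. Let $\ell_0$ be the longitude represented by a lift of a simple essential curve near an end of $A$. We put
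$$\tb(L)=t(L)-\ell_0\in\Z.$$
The projection of $L$ to $A$ is its \emph{front}. We regard $X$ as pointing upwards, so that at a crossing the strand with smaller $\theta$ is on top. Write the tangent vector of $L$ as $ae+bX$. The cusps of the front are the zeros of $a$.

\begin{dfn}
A Legendrian knot in $Y$ is a \emph{$k$-zigzag} if its front is a simple curve representing $g$ with $2k$ cusps, and $\theta$ decreases at the cusps where $a$ turns negative and increases at the other cusps.
\end{dfn}

\begin{lemma}\label{zigzag}
A $k$-zigzag is a core with $\tb=-k$ and $\rot=k$.
\end{lemma}

\begin{proof}
It is a core because its front is simple. The projection to $A$ is locally the usual front projection, so $\tb$ is the writhe minus half the number of cusps. The vector $(a,b)$ has $b>0$ when $a$ turns negative and $b<0$ when $a$ turns positive. Hence it makes $k$ positive turns.
\end{proof}

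\section{Legendrian cores for positively skew flows}

In this section we show that a positively skew flow has reference curves with $\rot=0$ outside any compact set of $M_g$.

We will use the following remark here and in Section \ref{last}. The two foliations of $\Or$ are of class $C^1$ \cite[Corollary 9.4.11]{FH}. Therefore a curve along which both leaf coordinates are strictly monotone can be approximated by a smooth curve transverse to both foliations: join nearby points by segments in product charts, and round the corners.

\begin{prop}\label{centred}
If $\xi$ supports a positively skew flow, then $\xi$ is centred with respect to the generator $X$.
\end{prop}

\begin{proof}
Let $L$ be a Legendrian core of $M_g$ and let $h=\rho(g)$. We have $h\neq\mathrm{id}$, since $g$ cannot fix every orbit. Let $I$ be a component of $\R\setminus\mathrm{Fix}(h)$, and choose an increasing homeomorphism $s\colon I\to\R$ with $s\circ h=s\pm1$. Put $\delta(u,v)=s(v)-s(u)$ and
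$$H=\{(u,v)\in I\times I: 0<\delta(u,v)\leq\epsilon_0\}.$$

For small $\epsilon_0>0$ the set $H$ is contained in $\Or$. This is clear if $h$ has a fixed point, because then $I$ has length at most $1$. Otherwise $I=\R$, and the positive $h$-invariant function $s(u+1)-s(u)$ has a positive minimum. Moreover $H$ is closed in $\Or$. Indeed, if $u$ tends to an end of $I$ with $\delta$ bounded, then $v$ tends to the same end, and the point leaves every compact subset of $\Or$.

The function $\delta$ descends to the closed subset $\pi^{-1}(H)/\langle g\rangle$ of $M_g$. Since $L$ is compact, it misses $\{\delta\leq2\epsilon\}$ for some $\epsilon\in(0,\epsilon_0/2)$. The level set $\{\delta=\epsilon\}$ is a $g$-invariant line in $\Or$ along which $u$ and $v$ both increase. As the flow is positively skew, this line runs north-east. Approximate it inside $\{0<\delta<2\epsilon\}$ by a smooth $g$-invariant line $\gamma$ of positive slope.

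Then $C=\pi^{-1}(\gamma)/\langle g\rangle$ is a properly embedded cylinder disjoint from $L$. By Lemma \ref{elements}, the tangent lines of $\gamma$ define a closed Legendrian curve $K\subset C$, which we orient to represent $g$. Along $K$ we have $\xi=TC$, so the contact framing of $K$ is the framing induced by $C$. Also $K$ is nowhere tangent to $X$, so $\rot(K)=0$. By Lemma \ref{cylinder}, $K$ is a core and Lemma \ref{annulus} applies with $\ell=t(K)$. It gives $t(L)-t(K)+|\rot(L)|\leq0$.
\end{proof}

\section{Legendrian cores along ascending lines}

In this section $\Phi$ is any Anosov flow supported by $\xi$. First we locate the peak of the classical invariants for certain elements $g$. Then we show that such elements exist, with homology class in any prescribed half-space, unless $\Phi$ is positively skew or a suspension.

A tangent vector to $\Or$ is \emph{ascending} if it lies in the open north-west quadrant. A tangent vector to $M$ is ascending if its lifts project to ascending vectors. A curve is ascending if all its tangent vectors are.

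A transversal to a foliation of the plane meets each leaf at most once. So an ascending line in $\Or$ is embedded, and each leaf that it crosses divides $\Or$ into a backward and a forward side. If two such leaves are disjoint, their forward sides are nested in the order in which the leaves are crossed.

\begin{dfn}
Let $m\geq1$. An \emph{$m$-barrier} for $g$ consists of an ascending line $\beta$, translated forwards by $g$, of vertical leaves $\lambda_i$ and of horizontal leaves $\mu_i$, for $i\in\Z$, such that
\begin{enumerate}
\item $\beta$ crosses these leaves in the order $\dots,\lambda_i,\mu_i,\lambda_{i+1},\dots$;
\item consecutive leaves in this sequence are disjoint;
\item $g\lambda_i=\lambda_{i+m}$ and $g\mu_i=\mu_{i+m}$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{barrier}
If $g$ has an $m$-barrier, then $g$ acts freely and properly on $\Or$, and every Legendrian core $L$ of $M_g$ satisfies
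$$\tb(L)+|\rot(L)-m|\leq-m.$$
\end{prop}

\begin{proof}
The leaves of the barrier are nested, hence pairwise disjoint. They do not accumulate. Indeed, a product box meeting three of them would meet two consecutive ones, and these would intersect inside the box. So the strips between $\lambda_{jm}$ and $\lambda_{(j+1)m}$ tile $\Or$, and $g$ acts freely and properly.

Choose positively oriented coordinates $(s,w)\in\R/\Z\times\R$ on $A$ in which $\beta=\{w=0\}$ is directed by $\partial_s$ and the $2m$ leaves are lines $\{s=\mathrm{const}\}$. North lies to the right of $\beta$ and west lies to its left. Hence $-\partial_w$ points north along each $\lambda_i$, and $\partial_w$ points west along each $\mu_i$.

Lift the direction field $\partial_s$ to a section of $Y$ with $\pi/2<\theta<\pi$ along $\beta$. Turning this section clockwise to $-\partial_w$ gives $\theta=\pi/2$ at the point $\beta\cap\lambda_i$, and therefore along all of $\lambda_i$ by continuity. In the same way, turning it anticlockwise to $\partial_w$ gives $\theta=\pi$ along $\mu_i$.

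Choose $R$ such that the front of $L$ lies in $\{|w|<R\}$. Then $L$ is a core of the solid torus
$$N=\{|w|\leq R,\ 0\leq\theta\leq\pi/2\}\subset Y.$$
We construct a reference curve outside the interior of $N$. Start from the following square wave, with rounded corners. It goes along $\lambda_i$ from $w=R+1$ to $w=-R-1$, then forwards to $\mu_i$, then along $\mu_i$ to $w=R+1$, then forwards to $\lambda_{i+1}$. By the previous paragraph its tangent lift has $\theta=\pi/2$ over the arcs of the $\lambda_i$ and $\theta=\pi$ over the arcs of the $\mu_i$.

On each of the $2m$ segments parallel to $\beta$ insert a small outward spike, ending in an ordinary cusp. A spike in $\{w<0\}$ points to the right of the curve, and along it the tangent line turns clockwise by $\pi$. A spike in $\{w>0\}$ points to the left, and along it the tangent line turns anticlockwise by $\pi$. The new front lifts to a closed Legendrian curve $K\subset Y$, which has $\theta=\pi/2$ over the arcs of the $\lambda_i$ and $\theta=0$ over the arcs of the $\mu_i$. It is an $m$-zigzag, so $\tb(K)=-m$ and $\rot(K)=m$ by Lemma \ref{zigzag}.

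Over $\{|w|\leq R\}$ the curve $K$ lies on $\partial N$. The rest of $K$ projects to disjoint simple arcs in $\{|w|>R\}$ and can be pushed onto the sides of $N$. Thus $K$ is isotopic in $Y\setminus L$ to a longitude of $\partial N$, and it cobounds an annulus with $L$. Along each $\lambda_i$ it passes under $N$ from left to right, and along each $\mu_i$ it passes over $N$ from right to left. All these $2m$ crossings are negative, so the class of $K$ in $Y\setminus L$ is $\ell=\ell_0-m$. Lemma \ref{annulus}, applied in $Y$, gives
$$(\tb(L)+m)+(-m+m)+|\rot(L)-m|\leq0.\qedhere$$
\end{proof}

A \emph{staircase} is a path in $\Or$ made of leaf segments which go alternately north and west. A \emph{step} is a segment going north followed by one going west.

\begin{prop}\label{staircase}
Suppose that $g$ acts freely and properly on $\Or$ and translates a staircase forwards by $k$ steps. Then $M_g$ has a Legendrian core with $\tb=-k$ and $\rot=k$.
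\end{prop}

\begin{proof}
The staircase projects to a simple closed curve in $A$. Move each corner where it turns from north to west slightly to the north-east. The vertical segments can then be replaced by steep arcs of positive slope, and the horizontal ones by shallow arcs of positive slope. Bend the arcs near each corner so that they meet in an ordinary cusp.

The result is a simple front with positive slope everywhere, so it lifts to $M_g$ by Lemma \ref{elements}. We have $a>0$ on the steep arcs and $a<0$ on the shallow ones. The slope decreases through the cusps leading from a steep arc to a shallow one, and increases through the others. The lift is therefore a $k$-zigzag, and Lemma \ref{zigzag} applies.
\end{proof}

The next lemma closes up ascending arcs with control on homology. The vector field in its proof is the Reeb field considered by Hozoori \cite{Ho}, and the argument is in the spirit of Sullivan's cycles \cite{Su}.

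\begin{lemma}\label{closing}
Let $c\in H^1(M,\Z)$. Any two ascending arcs in $M$ are contained in a piecewise smooth ascending loop on which $c$ is non-negative.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be a $C^1$ form which defines the weak unstable foliation and is positive on east. Let $\upsilon_0$ be a $C^1$ form which defines the weak stable foliation and is positive on north. Put $\sigma=\int_0^T\Phi_t^*\sigma_0\,dt$ and $\upsilon=\int_0^T\Phi_t^*\upsilon_0\,dt$. For large $T$ we have $\mathcal L_X\sigma=-f\sigma$ and $\mathcal L_X\upsilon=f'\upsilon$ with $f,f'>0$. Then
$$\iota_Xd(\upsilon-\sigma)=f'\upsilon+f\sigma.$$
So $d(\upsilon-\sigma)$ is nowhere zero, its kernel is not the line of $X$, and $\sigma$ and $\upsilon$ take non-zero values of opposite signs on its kernel. Fix a volume form $\Omega$. After smoothing, and changing sign if necessary, we obtain a smooth $1$-form $\alpha$ such that the vector field $W$ defined by $\iota_W\Omega=d\alpha$ is ascending. The flow $W_t$ preserves $\Omega$.

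Write $p\prec q$ if there is a piecewise smooth ascending path from $p$ to $q$. This relation is transitive and open. Given $p$, choose a neighbourhood $U$ of $W_{-1}(p)$ such that $q\prec p\prec W_2(q)$ for all $q\in U$. By Poincar\'e recurrence there are $q\in U$ and $t>2$ with $W_t(q)\in U$. Then $p\prec W_2(q)\prec W_t(q)\prec p$. Hence the sets $\{q:p\prec q\prec p\}$ form an open partition of $M$, and $p\prec q$ holds for all $p$ and $q$. This proves the lemma when $c=0$.

If $c\neq0$, represent it by a closed form $\eta$. By compactness there is a constant $B$ such that any two points are joined by an ascending path along which $|\int\eta|\leq B$. Choose a closed $2$-form $\omega$ with $\int_M\eta\wedge\omega>0$, and define $W'$ by $\iota_{W'}\Omega=d\alpha+\epsilon\omega$. For small $\epsilon>0$ the field $W'$ is ascending and preserves $\Omega$, and
$$\int_M\eta(W')\,\Omega=\epsilon\int_M\eta\wedge\omega>0.$$
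Averaging over the initial point, we find orbit segments of $W'$ along which $\int\eta$ is as large as we wish. Join such a segment and the two given arcs cyclically by three paths with $|\int\eta|\leq B$.
\end{proof}

\begin{lemma}\label{arcs}
Suppose that $\Phi$ is neither positively skew nor orbit equivalent to a suspension. Then $\Or$ contains
\begin{enumerate}
\item an ascending arc which crosses a horizontal leaf $\mu$ and then a vertical leaf $\lambda$ disjoint from $\mu$;
\item an ascending arc which crosses a vertical leaf $\lambda'$ and then a horizontal leaf $\mu'$ disjoint from $\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi$ is negatively skew, take an ascending line close to $\{v=u+\frac12\}$. It crosses $\{u=0\}$, $\{v=1\}$ and $\{u=1\}$ in this order, and these leaves are disjoint.

Otherwise $\Phi$ is not $\R$-covered. By Fenley \cite{Fe2}, two non-separated leaves are joined by a chain of an even number of adjacent lozenges, so $\Or$ contains two lozenges sharing a corner and a side. Recall that a lozenge is a product rectangle with two opposite vertices at infinity, and that the two sides at such a vertex lie on disjoint leaves. The two lozenges fill adjacent quadrants at their common corner. Hence one of them has its vertices at infinity in the south-west and in the north-east. In this lozenge take an ascending arc from the bottom side to the left side, and one from the right side to the top side. Extend both slightly.
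\end{proof}

\noindent
{\em Proof of Theorem \ref{criterion}.}
One implication is Proposition \ref{centred}. For the other, suppose that $\xi$ is centred with respect to $Z$ and that $\Phi$ is not positively skew. Lift the two arcs of Lemma \ref{arcs} to $\widetilde M$ and project them to $M$. By Lemma \ref{closing} they lie on an ascending loop on which $c=c(X,Z)$ is non-negative. Round its corners, lift it to $\widetilde M$ and project it to $\Or$. We obtain an ascending line $\beta$, translated forwards by an element $g\neq1$ with $c(g)\geq0$.

After replacing the leaves of Lemma \ref{arcs} by translates, $\beta$ crosses
$$\mu,\quad\lambda,\quad\lambda',\quad\mu',\quad g\mu$$
in this order. Consecutive leaves in this list are disjoint, either by Lemma \ref{arcs} or because they are distinct leaves of one foliation. So they are nested, and $\lambda$ is disjoint from both $\mu$ and $g\mu$. Thus $\lambda_i=g^i\lambda$ and $\mu_i=g^{i+1}\mu$ form a $1$-barrier. By Proposition \ref{barrier}, every Legendrian core of $M_g$ has $\tb\leq-1$.

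On the other hand, $\beta$ can be approximated by a $g$-invariant staircase, say with $k$ steps in each period. Proposition \ref{staircase} gives a core $L$ with $\tb(L)=-k$ and $\rot_X(L)=k$. By \eqref{change},
$$\tb(L)+|\rot_Z(L)|=-k+|k+c(g)|\geq0.$$
Since $\xi$ is centred, $M_g$ has a Legendrian core with $\tb\geq0$. This is a contradiction.
\qed

\medskip
\noindent
{\em Proof of Theorem \ref{positive}.}
Assume first that the common contact structure is orientable. It is centred by Proposition \ref{centred}. The flow $\Phi$ is not orbit equivalent to a suspension: otherwise $\Gamma$ would be solvable, and then $\Psi$ would be orbit equivalent to a suspension too, by Plante \cite{Pl}. So $\Phi$ is positively skew by Theorem \ref{criterion}. Two positively skew flows tangent to the same positive contact structure are isotopically equivalent by \cite[Section 1.3.3]{BoM}, which relies on \cite{BaM,Ma}.

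In general, apply this argument in the double cover orienting the contact structure. Skew flows are transitive \cite{Ba1}, and transitive flows which are isotopically equivalent in a finite cover are isotopically equivalent \cite[Section 2.1]{BTZ}.
\qed

\medskip
\noindent
{\em Proof of Corollary \ref{reeb}.}
If $\Phi$ is positively skew, then $\xi$ has an Anosov Reeb flow by \cite[Section 1.3.3]{BoM}. Conversely, let $\Psi$ be an Anosov Reeb flow of $\xi$. As in the previous proof, we may pass to a double cover and assume that its weak foliations are orientable. The flow $\Psi$ is positively skew \cite{Ba2,Ma}, and $\xi$ is isotopic to any positive contact structure supporting $\Psi$ \cite[Section 1.3.3]{BoM}. After conjugating $\Psi$ by the isotopy, Theorem \ref{positive} applies.
\qed

\section{Legendrian cores for negatively skew flows}\label{last}

In this section we prove Theorem \ref{negative}, by reading the translation number off the cores of maximal twisting. For a negatively skew flow, the ascending curves are those along which $u$ and $v$ both increase.

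\begin{prop}\label{peak}
Let $\xi$ support a negatively skew flow $\Phi$, and suppose that $\tau_\Phi(g)\neq0$. For all large $n$ the twisting of the Legendrian cores of $M_{g^n}$ has a maximum, and every core $L$ attaining it satisfies
$$|\rot(L)-n\tau_\Phi(g)|\leq3.$$
\end{prop}

\begin{proof}
Reversing a core preserves its twisting and changes the sign of its rotation number, so we may assume that $\tau_\Phi(g)>0$. Put $h=\rho(g^n)$ and $m=\lfloor h(0)\rfloor$. Then $|m-n\tau_\Phi(g)|\leq2$, and $m\geq1$ for large $n$.

The map $h$ has no fixed point. A smoothing of the level set $\{\delta=\epsilon\}$ from the proof of Proposition \ref{centred} is now an ascending line $\beta$, translated forwards by $g^n$, and it crosses every leaf. For $0\leq i<m$ put $\lambda_i=\{u=i\}$ and $\mu_i=\{v=i+1\}$, and extend these sequences by the action of $g^n$. In particular $\lambda_m=\{u=h(0)\}$ with $h(0)\geq m$. Since $u<v<u+1$ on $\Or$, we obtain an $m$-barrier for $g^n$. By Proposition \ref{barrier}, every Legendrian core satisfies
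\begin{equation}\label{upper}
\tb(L)+|\rot(L)-m|\leq-m.
\end{equation}

Now put $k=m+1$ and $u_i=ih(0)/k$ for $0\leq i\leq k$, and extend by $u_{i+k}=h(u_i)$. Then $u_i<u_{i+1}<u_i+1$ for all $i$. Choose $v_i$ with
$$u_i<v_i<\min(u_{i+1},u_{i-1}+1),\qquad v_{i+k}=h(v_i).$$
The steps $(u_i,v_i)\to(u_i,v_{i+1})\to(u_{i+1},v_{i+1})$ form a staircase in $\Or$, which $g^n$ translates by $k$ steps. By Proposition \ref{staircase} there is a core with $\tb=-m-1$. Hence the maximum of $\tb$ is $-m$ or $-m-1$, and \eqref{upper} gives $|\rot(L)-m|\leq1$ for the cores attaining it.
\end{proof}

\noindent
{\em Proof of Theorem \ref{negative}.}
Put $D=\tau_\Psi-\tau_\Phi-c(\Phi,\Psi)$. Suppose first that $\tau_\Phi(g)$ and $\tau_\Psi(g)$ are both non-zero, and let $L_n$ be a Legendrian core of $M_{g^n}$ with maximal twisting. This notion depends only on $\xi$. By \eqref{change}, $\rot_\Psi(L_n)-\rot_\Phi(L_n)=n\,c(\Phi,\Psi)(g)$. Applying Proposition \ref{peak} to both flows we find $n|D(g)|\leq6$ for all large $n$, so $D(g)=0$.

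The two translation numbers are homogeneous quasimorphisms, and therefore so is $D$. Neither translation number vanishes identically. Indeed, otherwise the corresponding $\rho(\Gamma)$ would have a bounded orbit and hence a global fixed point, whereas the stabiliser of a leaf is cyclic or trivial. Choose $a$ and $b$ with $\tau_\Phi(a)\neq0$ and $\tau_\Psi(b)\neq0$. Both translation numbers are non-zero on one of the elements $a$, $b$ and $a^Nb^N$, for $N$ large. Call this element $d$.

Now let $g$ be arbitrary. For each $n$, both translation numbers are non-zero on $g^nd^N$ when $N$ is large. Hence $D(g^nd^N)=D(d^N)=0$, and $n|D(g)|$ is bounded by the defect of $D$. This proves that $D=0$.

An element $g\neq1$ has translation number zero exactly when it fixes a leaf, that is, when $g$ or $g^{-1}$ is represented by a periodic orbit. If $c(\Phi,\Psi)=0$, the two flows therefore have the same unoriented free homotopy classes of periodic orbits. Two $\R$-covered Anosov flows with this property are isotopically equivalent \cite[Theorem 1.1]{BaM}.
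\qed

\medskip
\noindent
{\em Proof of Corollary \ref{qhs}.}
We may assume that the common structure is positive. A rational homology sphere carries no suspension flow, so both flows are skew. If one of them is positively skew, apply Theorem \ref{positive}. Otherwise apply Theorem \ref{negative}, using $H^1(M,\Z)=0$.
\qed

\end{document}
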